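\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title[An elementary proof of the David--Le Donne theorem]{An elementary proof of the David--Le Donne theorem on topological dimension and rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note gives a short, direct proof of the following theorem.

\begin{thm}\label{mainthm}
If a compact metric space $X$ has topological dimension $n$ and $\HH^n(X)<\infty$, then $X$ has an $n$-rectifiable subset $R$ with $\HH^n(R)>0$.
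\end{thm}

David and Le Donne \cite{DLD} proved this under the additional hypothesis
\begin{equation}\label{density}
\liminf_{r\to 0} r^{-n}\HH^n(B(x,r))>0 \quad\text{for $\HH^n$-a.e. } x\in X,
\end{equation}
and observed that results announced by Cs\"ornyei and Jones would remove it. The unconditional statement was established by Bate and Weigt \cite[Theorem 1.3]{BW}.

Both papers deduce the theorem from Bate's perturbation theorem for purely unrectifiable spaces \cite{Bate}, which rests on the characterization of rectifiability by Alberti representations \cite{BL}. To remove \eqref{density}, Bate and Weigt also prove a quantitative form of a theorem of De Philippis and Rindler \cite{DPR}, using Fourier multipliers. For subsets of Euclidean space, Theorem~\ref{mainthm} follows from the Besicovitch--Federer projection theorem, and for $n=1$ it follows from the parametrization of continua of finite length; see the discussion in \cite{DLD}.

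The proof below uses none of these results, and \eqref{density} plays no role in it. Beyond basic topology and measure theory, we quote two textbook facts: the characterization of dimension by partitions, and the almost everywhere finiteness of the maximal function of a finite measure on $\RR^n$.

The idea is to invert a Lipschitz map $f\colon X\to\RR^n$ that has an open set of stable values. Almost every fiber of $f$ is finite, so by restricting to small balls we may work with one-point fibers. Stability forces the distance between two such fibers to be at most $\HH^1(f^{-1}(\gamma))$, for every short path $\gamma$ joining the corresponding values $a$ and $b$. Averaging over broken lines gives a path for which this quantity is at most a constant times $|a-b|$. The inverse is therefore Lipschitz on a set of positive measure.

Our conventions are as follows. Topological dimension means any of the covering and inductive dimensions, which coincide for compact metric spaces \cite[Section 1.7]{Eng}. The Hausdorff measure $\HH^s$ is defined using the sums $\sum_i(\diam Z_i)^s$ over covers by nonempty sets, with no normalizing constant and with $0^0=1$. A measurable subset of $X$ is \textit{$n$-rectifiable} if, up to an $\HH^n$-null set, it is covered by countably many Lipschitz images of measurable subsets of $\RR^n$.

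Several of the ideas have earlier sources. Stable values were used to find Euclidean structure by David and Semmes \cite[Section 12.3]{DS}, by Bonk and Kleiner \cite{BK}, and in \cite{DLD}. The closest in method is \cite{BK}. Our Lemma~\ref{stable}(i) is essentially \cite[Lemma 3.7]{BK}, and \cite[Lemma 4.2]{BK} estimates the inverse of a David--Semmes regular homeomorphism by looking at preimages of segments. Lemma~\ref{stable}(ii) allows us to do this with no homeomorphism at hand. Averaging over a pencil of curves is a standard way to prove Poincar\'e inequalities; see Semmes \cite{Semmes} and \cite[Chapter 4]{He}. Obtaining Lipschitz pieces on the sublevel sets of a maximal function is familiar from the slicing proof of rectifiability of currents \cite[Sections 7 and 8]{AK}. Finally, our map $f$ is the one in Besicovitch's cube inequality \cite{Bes}, and the proof gives a lower bound of that type for $\HH^n(R)$; see \eqref{lower}.

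As explained in \cite{DLD}, the whole of $X$ need not be rectifiable, even when it is a topological sphere.

\section{Proof of Theorem \ref{mainthm}}

For $n=0$ a single point will do, so let $n\geq1$. Throughout, $(X,d)$ is a compact metric space with $\HH^n(X)<\infty$, and $f\colon X\to\RR^n$ is a Lipschitz map, to be chosen at the end. Balls $B(y,r)$ are closed, $\LL^n$ is Lebesgue measure, and we identify a path with its image. The letter $C$ denotes constants that depend only on $n$ and the Lipschitz constant of $f$.

We start with the easy case of Eilenberg's inequality (see \cite{EH} for its history), and include the usual proof.

\begin{lemma}\label{eilenberg}
Let $0\leq k\leq n$, and let $\nu$ be a Borel measure on a metric space $Y$ with $\nu(F)\leq c(\diam F)^k$ for all nonempty closed $F\subset Y$. Let $Z\subset X$, and let $h\colon Z\to Y$ be $L$-Lipschitz. Then there is a Borel function $N\colon Y\to[0,\infty]$ such that
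$$ \HH^{n-k}(h^{-1}(y))\leq N(y)\ \text{ for all } y\in Y, \qquad \int N\,d\nu\leq cL^k\HH^n(Z).$$
\end{lemma}
\begin{proof}
For each $j\in\NN$, cover $Z$ by countably many nonempty subsets $Z_{ij}$ of diameter at most $1/j$, with $\sum_i(\diam Z_{ij})^n\leq\HH^n(Z)+1/j$. Let $F_{ij}$ be the closure of $h(Z_{ij})$, and put
$$ N=\liminf_{j\to\infty}\sum_i(\diam Z_{ij})^{n-k}\,\mathbf{1}_{F_{ij}}.$$
For each $j$, the sets $Z_{ij}$ with $y\in F_{ij}$ cover $h^{-1}(y)$, which gives the first inequality. The second follows from Fatou's lemma.
\end{proof}

For $m\in\NN$, let $G_m$ be the set of $y\in\RR^n$ such that $f^{-1}(y)$ is finite and
$$ \HH^n\big(f^{-1}(B(y,r))\big)\leq mr^n\quad\text{for all } r>0.$$

\begin{cor}\label{paths}
The increasing sets $G_m$ cover almost all of $\RR^n$. Any two distinct points $a,b\in G_m$ are joined by a path $\gamma\subset B(a,|a-b|)$ with
$$ \HH^1(f^{-1}(\gamma))\leq Cm|a-b|.$$
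\end{cor}
\begin{proof}
By Lemma~\ref{eilenberg} with $k=n$ and $\nu=\LL^n$, almost every fiber of $f$ is finite. By the Hardy--Littlewood maximal theorem \cite[Theorem 7.4]{Rudin}, every finite Borel measure $\mu$ on $\RR^n$ satisfies $\sup_{r>0}r^{-n}\mu(B(y,r))<\infty$ for almost every $y$. Taking $\mu=\HH^n(f^{-1}(\,\cdot\,))$ proves the first assertion.

For the second, let $r=|a-b|$, and let $\nu$ be the uniform probability measure on the unit sphere $S^{n-1}$. For $j\geq0$, put $r_j=2^{-j}r$ and
$$ X_j=\{x\in X: r_{j+1}<|f(x)-a|\leq r_j\}.$$
Then $\HH^n(X_j)\leq mr_j^n$, and the map $(f-a)/|f-a|\colon X_j\to S^{n-1}$ is $(C/r_j)$-Lipschitz. Apply Lemma~\ref{eilenberg} to each of these maps with $k=n-1$, and let $N_a$ be the sum of the resulting functions. Since $f^{-1}(a)$ is finite, we have
$$ \HH^1\big(f^{-1}([a,a+r\theta])\big)\leq N_a(\theta)\quad\text{for all }\theta\in S^{n-1},$$
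while
$$ \int N_a\,d\nu\leq C\sum_{j\geq 0} r_j^{1-n}\,mr_j^n\leq Cmr.$$
Define $N_b$ in the same way, with $b$ in place of $a$.

Let $e=(b-a)/r$. The reflection $\theta\mapsto\theta^*=\theta-2(\theta\cdot e)e$ preserves $\nu$, and the cap $\{\theta:\theta\cdot e\geq1/2\}$ has positive measure depending only on $n$. Hence some $\theta$ in this cap satisfies
$$N_a(\theta)+N_b(\theta^*)\leq Cmr.$$
With $s=r/(2\,\theta\cdot e)\leq r$, we have $a+s\theta=b+s\theta^*$. Call this point $z$. The broken line $\gamma=[a,z]\cup[z,b]$ has the required properties.
\end{proof}

We turn to the topological half of the argument.

\begin{definition}
Let $K\subset X$ be compact and $\epsilon>0$. A point $y\in\RR^n$ is \textit{$\epsilon$-stable on $K$} if every continuous $g\colon K\to\RR^n$ with $|g-f|<\epsilon$ on $K$ takes the value $y$. It is \textit{stable on $K$} if this holds for some $\epsilon>0$, and hence for all smaller ones.
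\end{definition}

\begin{lemma}\label{stable}
Stable values have the following properties.
\begin{enumerate}[(i)]
\item Let $y$ be stable on $X$, and let $K_1,\dots,K_l$ be disjoint compact sets whose interiors cover $f^{-1}(y)$. Then $y$ is stable on some $K_i$.
\item Let $a$ be $\epsilon$-stable on $K$, and let $\gamma$ be a path from $a$ to $b$ in $\{y:|y-a|<\epsilon\}$. If $K\cap f^{-1}(a)=\{p\}$ and $K\cap f^{-1}(b)=\{q\}$, then
$$ d(p,q)\leq\HH^1(f^{-1}(\gamma)).$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), choose a continuous $\varphi\colon X\to[0,1]$ that is supported in the interior of $\bigcup_iK_i$ and equals $1$ on an open set $U\supset f^{-1}(y)$. Take $\epsilon>0$ so small that $y$ is $\epsilon$-stable on $X$ and $|f-y|\geq\epsilon$ on the compact set $X\setminus U$. If $y$ is stable on no $K_i$, there is a continuous $g\colon\bigcup_iK_i\to\RR^n\setminus\{y\}$ with $|g-f|<\epsilon$. The map $f+\varphi(g-f)$, extended by $f$ to all of $X$, is continuous and differs from $f$ by less than $\epsilon$. It omits $y$ on $U$, where it equals $g$, and also off $U$, where $|f-y|\geq\epsilon$. This is a contradiction.

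For (ii), let $u=d(p,\cdot)$ and $T=u(K\cap f^{-1}(\gamma))$. As $u$ is $1$-Lipschitz, it suffices to show that $T$ contains the interval $(0,d(p,q))$. If it does not, then $T$, being compact, misses an interval $[s,t]$ with $0<s<t<d(p,q)$. Choose a continuous map $w\colon\RR\to\gamma$ that equals $b$ on $(-\infty,s]$ and $a$ on $[t,\infty)$. The map
$$ g=f+a-w\circ u$$
differs from $f$ by less than $\epsilon$, so $g(x)=a$ for some $x\in K$. That is, $f(x)=w(u(x))\in\gamma$. Thus $u(x)\in T$, and so $u(x)<s$ or $u(x)>t$. In the first case $f(x)=b$, so $x=q$, although $u(q)>t$. In the second case $f(x)=a$, so $x=p$, although $u(p)=0$. Both cases are impossible.
\end{proof}

The dimension of $X$ enters only through the classical theorem on partitions of Eilenberg and Otto. A \textit{partition} between disjoint sets $A,A'\subset X$ is a closed set whose complement is the union of two disjoint open sets, one containing $A$ and the other containing $A'$.

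\begin{thm}[{\cite[Theorem 1.7.9]{Eng}}]\label{partitions}
A compact metric space of topological dimension at least $n$ contains $n$ pairs $(A_i,A_i')$ of disjoint closed sets such that $P_1\cap\dots\cap P_n\neq\emptyset$ whenever each $P_i$ is a partition between $A_i$ and $A_i'$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take the sets $A_i,A_i'$ from Theorem~\ref{partitions}. They are nonempty, since otherwise we could take some $P_i=\emptyset$. Put $\delta_i=\dist(A_i,A_i')>0$ and
$$ f(x)=\big(\dist(x,A_1),\dots,\dist(x,A_n)\big),\qquad Q=\prod_{i=1}^n(0,\delta_i).$$
Every $y\in Q$ is stable on $X$. Indeed, if $g$ is continuous and uniformly close enough to $f$, then $g_i<y_i$ on $A_i$ and $g_i>y_i$ on $A_i'$. The sets $\{g_i=y_i\}$ are then partitions between $A_i$ and $A_i'$, so they have a common point.

Let $\KK$ be the family of closed balls in $X$ with positive rational radii and with centers in a fixed countable dense set. For $K\in\KK$ and $m\in\NN$, let $E_{K,m}$ be the set of $y\in G_m$ that are $(1/m)$-stable on $K$ and have exactly one preimage in $K$. Denote this preimage by $\sigma_K(y)$.

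These countably many sets cover almost all of $Q$. To see this, let $y\in Q\cap\bigcup_mG_m$. The fiber $f^{-1}(y)$ is finite, so we can place its points in the interiors of disjoint balls from $\KK$, one point in each ball. By Lemma~\ref{stable}(i), $y$ is stable on one of these balls $K$, and so $y\in E_{K,m}$ for large $m$.

If $a,b\in E_{K,m}$ and $0<|a-b|<1/m$, then Lemma~\ref{stable}(ii) applies to the path $\gamma$ given by Corollary~\ref{paths}, and
$$ d(\sigma_K(a),\sigma_K(b))\leq\HH^1(f^{-1}(\gamma))\leq Cm|a-b|.$$
Split each $E_{K,m}$ into countably many pieces of diameter less than $1/m$; they need not be measurable. On each piece $\sigma_K$ is Lipschitz, so, as $X$ is complete, it extends to a Lipschitz map from the compact closure of the piece into $X$. Let $R$ be the union of the images of all these extensions. Then $R$ is $\sigma$-compact and $n$-rectifiable. Moreover, $f(R)$ contains every $E_{K,m}$, and hence almost all of $Q$.

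Finally, each coordinate of $f$ is $1$-Lipschitz, so $f$ maps any set of diameter $\rho$ into a cube of side $\rho$. Therefore
\begin{equation}\label{lower}
\HH^n(R)\geq\LL^n(f(R))\geq\LL^n(Q)=\delta_1\cdots\delta_n>0,
\end{equation}
as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} L. Ambrosio and B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. \textbf{185} (2000), 1--80.

\bibitem{Bate} D. Bate, \emph{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, Acta Math. \textbf{224} (2020), 1--65.

\bibitem{BL} D. Bate and S. Li, \emph{Characterizations of rectifiable metric measure spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{50} (2017), 1--37.

\bibitem{BW} D. Bate and J. Weigt, \emph{Alberti representations and rectifiability of metric spaces}, arXiv:2501.02948.

\bibitem{Bes} A. S. Besicovitch, \emph{On two problems of Loewner}, J. London Math. Soc. \textbf{27} (1952), 141--144.

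\bibitem{BK} M. Bonk and B. Kleiner, \emph{Rigidity for quasi-M\"obius group actions}, J. Differential Geom. \textbf{61} (2002), 81--106; arXiv:math/0006137.

\bibitem{DS} G. David and S. Semmes, \emph{Fractured fractals and broken dreams}, Oxford University Press, 1997.

\bibitem{DLD} G. C. David and E. Le Donne, \emph{A note on topological dimension, Hausdorff measure, and rectifiability}, Proc. Amer. Math. Soc. \textbf{148} (2020), 4299--4304; arXiv:1807.02664.

\bibitem{DPR} G. De Philippis and F. Rindler, \emph{On the structure of $\mathcal{A}$-free measures and applications}, Ann. of Math. (2) \textbf{184} (2016), 1017--1039.

\bibitem{Eng} R. Engelking, \emph{Dimension theory}, North-Holland and PWN, 1978.

\bibitem{EH} B. Esmayli and P. Haj{\l}asz, \emph{The coarea inequality}, Ann. Fenn. Math. \textbf{46} (2021), 965--991; arXiv:2006.00419.

\bibitem{He} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

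\bibitem{Rudin} W. Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{Semmes} S. Semmes, \emph{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. (N.S.) \textbf{2} (1996), 155--295.

\end{thebibliography}

\end{document}
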